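\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sensor}{\mathrm{Sensor}}
\newcommand{\Gate}{\mathrm{Gate}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The golden ratio is the exact threshold for stable solutions\\
in Social Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study social coordination games, in which each agent picks a facility and gains both its own value for that facility and a benefit from every friend who picks the same one. Friendships may be asymmetric, so pure Nash equilibria can fail to exist. Anshelevich and Sekar (2014) showed that a $\varphi$-approximate equilibrium always exists, where $\varphi\approx 1.618$ is the golden ratio, and gave a lower bound of $\sqrt2$. We close this gap. In our main result, we construct a single game with no $\alpha$-approximate equilibrium for any $\alpha<\varphi$. We then determine the threshold in two refinements of the model. It is $\min\{\gamma,\varphi\}$ when the two sides of a friendship differ by a factor of at most $\gamma$, and it is $(r+\sqrt{r^2+4r})/2$ when utilities have complementarities of degree $r$. Finally, we prove that for every $\alpha<\min\{\gamma,\varphi\}$ it is NP-hard to distinguish games with an exact equilibrium from games with no $\alpha$-approximate one.
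\end{abstract}

\section{Introduction}

We study the social coordination games of Anshelevich and Sekar \cite{AS}. There are $m$ facilities, which may stand for products, projects or clubs, and every agent joins one of them. Agent $i$ has a value $v_i(f)$ for facility $f$, and gains a further $w(i,j)$ for each agent $j$ at the same facility. An agent thus weighs its own taste against the company of its friends.

If $w(i,j)=w(j,i)$ for all pairs, the game has a potential function and hence a pure Nash equilibrium. Often, however, one side of a relationship gains more than the other, and then there may be no equilibrium at all. The natural question is how close to stability one can always get. Call a state $\alpha$-stable if no agent can increase its utility by a factor of more than $\alpha$ by moving. Such a state becomes an exact equilibrium if a coordinator pays every agent $\alpha-1$ times its utility for staying.

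Anshelevich and Sekar proved that a $\varphi$-stable state always exists, where $\varphi=(1+\sqrt5)/2$. They also gave a game with no $\alpha$-stable state for $\alpha<\sqrt2$. To our knowledge, neither bound has been improved since. Their algorithm moves each agent at most once, so one might expect a more patient algorithm to do better. We show that nothing does.

\subsection*{Our Contributions}

Our main result (Theorem~\ref{thm-main}) is a game with no $\alpha$-stable state for any $\alpha<\varphi$. The golden ratio is therefore the exact threshold, and $\varphi-1$ is the exact rate of payments that a coordinator may need.

The usual way to rule out equilibria is to build a cycle of agents, each reacting to the move of the previous one. This runs into a barrier at $\sqrt2$: from that factor on, an agent with one friend can always either ignore the friend's move or imitate it (Lemma~\ref{lem-single}). To get past the barrier we consider simultaneous moves, as do Anshelevich and Zhu \cite{AZ}. In bounding the payments that stabilize an optimal solution of a group formation game, they also find that single moves are inconclusive. They let many agents move at once, and split the movers into two classes according to their direction in a fixed order of the facilities. This separates the pairs of agents who trade places and would spoil the accounting.

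A similar split appears in our lower bound. Two agents who move in opposite directions can cancel out, since one enters the facility that the other leaves. Two agents who move in the same direction need not: if they leave a common facility for different ones, they can force an observer to a facility of our choice. Building on this, we implement any rule that only has to distinguish states which differ in sufficiently many agents. We then give rules of this kind that can never all be obeyed, adapting an argument of Azrieli and Shmaya \cite{AzSh}.

The same construction gives three further results.
\begin{itemize}
\item If $w(i,j)\le\gamma\,w(j,i)$ for all pairs, the threshold is exactly $\min\{\gamma,\varphi\}$ (Theorem~\ref{thm-gamma}). Thus the worst case already occurs with mild asymmetry.
\item If utilities have complementarities of degree $r\ge1$, the threshold is exactly $(r+\sqrt{r^2+4r})/2$ (Theorem~\ref{thm-r}).
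\item For every rational $\alpha$ with $1\le\alpha<\min\{\gamma,\varphi\}$, deciding whether an $\alpha$-stable state exists is NP-complete (Theorem~\ref{thm-np}).
\end{itemize}
Our game is finite but extremely large, and we have not tried to shrink it. In particular, we do not determine the threshold for a small fixed number of facilities.

\section{Related Work}

Most work on coordination in networks assumes symmetric relationships. This includes coordination games on graphs \cite{AKRSS}, polymatrix coordination games \cite{RS}, and discrete preference games \cite{CKO}. Pure equilibria exist in these games, so the questions concern their quality, their resilience to coalitions, and the complexity of finding them \cite{IK}. Approximate equilibria have been used to get around the hardness of computing exact ones, for example in cut games \cite{BCK,CJ}. In our setting the obstacle is existence itself.

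Apt, Simon and Wojtczak \cite{ASW} study coordination on weighted directed graphs, and show that deciding the existence of an exact equilibrium is NP-complete. Their agents have individual lists of permitted strategies. Ours may join any facility, and this is what makes lower bounds delicate: the only way to keep an agent from following its friends is to give it a large value elsewhere, which also makes it less responsive to them.

The work closest to ours is \cite{AS}. It introduces the model, the imbalance parameter $\gamma$, and an extension with complementarities, for which it obtains a factor linear in their degree. The algorithm behind our upper bounds of $\varphi$ and $(r+\sqrt{r^2+4r})/2$ is theirs. We include its short analysis for completeness, and our contribution is the matching lower bounds. Payments that stabilize a chosen solution are studied in \cite{AS,AZ}, and in \cite{ACFK} for network design.

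Azrieli and Shmaya \cite{AzSh} show that a game can lack approximate pure equilibria even when each player has little influence on the others. Their example sets two populations against each other in a bilinear zero-sum game. Lemma~\ref{lem-rules} is a variant of it, modified to tolerate arbitrary changes within one group of agents. Finally, turning a game without approximate equilibria into an NP-hardness result is a known strategy; see \cite{CGGPW} for weighted congestion games.

\section{Model and Preliminaries}

A game has a finite set of facilities and a finite set of agents. Agent $i$ has a value $v_i(f)\ge0$ for each facility $f$ and a weight $w(i,j)\ge0$ for each other agent $j$. We say that $i$ \emph{listens to} $j$ if $w(i,j)>0$. In our constructions, every value or weight that is not mentioned is zero.

A state $s$ assigns a facility $s_i$ to each agent $i$. The utility that $i$ would get at facility $f$ is
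$$u_i(f,s_{-i})=v_i(f)+\sum_{j\ne i:\ s_j=f}w(i,j),$$
and we write $u_i(s)=u_i(s_i,s_{-i})$. A game has \emph{imbalance at most $\gamma$} if $w(i,j)\le\gamma\,w(j,i)$ for all $i\ne j$. We allow $\gamma=\infty$, meaning no restriction.

\begin{definition}
Let $\alpha\ge1$. Given $s_{-i}$, facility $f$ is \textbf{$\alpha$-stable} for $i$ if $u_i(g,s_{-i})\le\alpha\,u_i(f,s_{-i})$ for every facility $g$. A state $s$ is \textbf{$\alpha$-stable} if $s_i$ is $\alpha$-stable for every agent $i$.
\end{definition}

The $1$-stable states are the pure Nash equilibria. The payment needed to keep $i$ at $s_i$ is $\Delta_i=\max_g u_i(g,s_{-i})-u_i(s)$, so $s$ is $\alpha$-stable exactly when $\Delta_i\le(\alpha-1)u_i(s)$ for all $i$. We will repeatedly use the following observation. If $u_i(f,s_{-i})>\alpha\,u_i(g,s_{-i})$ for all $g\ne f$ and $s$ is $\alpha$-stable, then $s_i=f$.

\subsection{Single Moves and Stability}

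The next lemma is not needed for our proofs, but it explains why the construction relies on simultaneous moves.

\begin{lemma}\label{lem-single}
Let $\alpha\ge\sqrt2$, and suppose that $i$ listens to a single agent, which is either at $A$ or at $B$. Then either one facility is $\alpha$-stable for $i$ in both cases, or the friend's facility is $\alpha$-stable for $i$ in both cases.
\end{lemma}

\begin{proof}
Let $w$ be the weight of the friend, and let $D$ maximize $v_i$. Suppose that following the friend is not $\alpha$-stable in one of the cases, say at $A$. Then $v_i(D)>\alpha(v_i(A)+w)$, so $D$ is a best response in that case. If $D$ is also $\alpha$-stable when the friend is at $B$, we are done. Otherwise $v_i(B)+w>\alpha v_i(D)$, and so
$$v_i(B)>(\alpha-1/\alpha)\,v_i(D)\ge v_i(D)/\alpha .$$
Then $B$ is $\alpha$-stable in both cases.
\end{proof}

\section{Existence of Approximately Stable Solutions}

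\subsection{Upper bounds}

We begin with two baseline results.

\begin{theorem}[Anshelevich and Sekar \cite{AS}]\label{thm-upper}
Every game has a $\varphi$-stable state, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Start with all agents at one facility $f_0$. While some agent at $f_0$ can increase its utility by a factor of more than $\varphi$, move it to a best response. An agent that has left $f_0$ never moves again. At the end, $f_0$ is $\varphi$-stable for the agents that remain there.

Consider an agent $i$ that moved, and let $V$ be its utility just after the move. At that time no facility offered $i$ more than $V$, and the agents at $f_0$ had total weight less than $V/\varphi$ for $i$. Only those agents move later. So the final utility of $i$ is at least $V$, and no facility offers it more than $V+V/\varphi=\varphi V$.
\end{proof}

\begin{theorem}\label{thm-sym}
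Every game with imbalance at most $\gamma<\infty$ has a $\gamma$-stable state.
\end{theorem}

\begin{proof}
Let $\tilde u$ be the utilities for the symmetric weights $\tilde w(i,j)=\min\{w(i,j),w(j,i)\}$. Then $\tilde u_i\le u_i\le\gamma\tilde u_i$. The function
$$\sum_i v_i(s_i)+\sum_{\{i,j\}:\ s_i=s_j}\tilde w(i,j)$$
is an exact potential for $\tilde u$. If $s$ maximizes it, then $u_i(f,s_{-i})\le\gamma\tilde u_i(f,s_{-i})\le\gamma\tilde u_i(s)\le\gamma u_i(s)$ for all $i$ and $f$.
\end{proof}

\subsection{A matching lower bound}\label{sec-lower}

We now define a game $\Gamma(\beta)$, depending on one weight $\beta>0$, and prove our main result.

\begin{theorem}\label{thm-main}
If $\alpha\ge1$ and $\alpha-1<\beta<1/\alpha$, then $\Gamma(\beta)$ has no $\alpha$-stable state. In particular, $\Gamma(1/\varphi)$ has no $\alpha$-stable state for any $\alpha<\varphi$.
\end{theorem}

The hypothesis implies $\alpha<\varphi<12/7$, and we assume this for the rest of the section. The proof needs some notation and several lemmas.

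The game has two kinds of agents, \emph{voters} and \emph{helpers}. The voters are divided into two \emph{sides}, and each side is divided into \emph{groups}. Let $d=2025=45^2$.
\begin{itemize}
\item Side I has two groups of $d$ voters each. Its voters are indexed by $i\in\{1,\dots,2d\}$.
\item Side II has one voter for each vector $h=(h^1,h^2)\in\{\pm1\}^d\times\{\pm1\}^d$. Voters with the same $h^1$ form a group, so there are $2^d$ groups of $2^d$ voters.
\end{itemize}
Each group has a facility called its \emph{center}, and each voter has a \emph{private} facility. All of these facilities are distinct, and there are no others. The two \emph{homes} of a voter are the center of its group and its private facility. A voter has value $1$ for each of its homes. It listens, with weight $\beta$, to a single helper called its \emph{advisor}, which we construct below.

A \emph{pattern} of a side assigns a sign to each of its voters. We identify $+1$ with the voter's center and $-1$ with its private facility. Patterns of Side I are written $x=(x^1,x^2)$, and patterns of Side II are written $y=(y_h)$.

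\begin{definition}
Two patterns of the same side are \textbf{far} if there are two groups in each of which they differ on at least three voters. A \textbf{rule} for a voter is a pair $(P^+,P^-)$ of nonempty sets of patterns of the opposite side, such that every pattern in $P^+$ is far from every pattern in $P^-$. The voter \textbf{disobeys} its rule if, for some sign $\sigma$, the pattern of the opposite side is in $P^\sigma$ and the voter's own sign is $-\sigma$.
\end{definition}

We first choose rules that cannot all be obeyed. After that, we build advisors that enforce them.

\begin{lemma}\label{lem-rules}
There are rules for the voters such that, for every pair of patterns $(x,y)$, some voter disobeys its rule.
\end{lemma}

\begin{proof}
For voter $h$ of Side II, let
\begin{align*}
P_h^+&=\{x:\ \langle h^1,x^1\rangle\ge3\text{ and }\langle h^2,x^2\rangle\ge3\},\\
P_h^-&=\{x:\ \langle h^1,x^1\rangle\le-3\text{ and }\langle h^2,x^2\rangle\le-3\}.
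\end{align*}
These sets contain $h$ and $-h$ respectively. Changing one sign changes an inner product by $2$, so a pattern in $P_h^+$ and a pattern in $P_h^-$ differ on at least three voters in each group.

For voter $i$ of Side I, put $\hat y_i=\E_h[y_hh_i]$, where $h$ is uniform in $\{\pm1\}^{2d}$, and let
$$P_i^+=\{y:\ \hat y_i\le-1/d\},\qquad P_i^-=\{y:\ \hat y_i\ge1/d\}.$$
These sets contain the patterns $y_h=-h_i$ and $y_h=h_i$ respectively. Changing one sign changes $\hat y_i$ by $2\cdot4^{-d}$, so a pattern in $P_i^+$ and a pattern in $P_i^-$ differ on at least $4^d/d$ voters. Two patterns of Side II that are not far differ on at most $2^d+2\cdot2^d<4^d/d$ voters. Thus all of these pairs of sets are rules.

Now fix $(x,y)$, and suppose that no voter of Side II disobeys. For uniform $h$, let $a=\langle h^1,x^1\rangle$ and $b=\langle h^2,x^2\rangle$. These are independent sums of $d$ independent uniform signs, and both are odd. We will bound
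$$\Psi=\E_h[y_h(a+b)]=\sum_{i=1}^{2d}x_i\hat y_i$$
from below. Condition on $|a|$ and $|b|$. The signs of $a$ and $b$ then agree with probability $1/2$.

\textbf{Case 1, $|a|\ge3$ and $|b|\ge3$.} If the signs agree, then $y_h$ has the same sign by its rule, so $y_h(a+b)=|a|+|b|$. If they disagree, then $y_h(a+b)\ge-\big||a|-|b|\big|$. The conditional mean is therefore at least $\min\{|a|,|b|\}$.

\textbf{Case 2, $|a|=1$ or $|b|=1$.} We use only $y_h(a+b)\ge-|a+b|$. The conditional mean is at least $-\max\{|a|,|b|\}$.

Each value of $a$ or $b$ has probability at most $\binom{d}{(d-1)/2}2^{-d}\le1/\sqrt d=1/45$. There are ten odd integers of absolute value less than $11$, so $\min\{|a|,|b|\}\ge11$ with probability at least $1-20/45=5/9$. Hence Case 1 contributes at least $55/9>6$ to $\Psi$. Since $\E|b|\le\sqrt{\E[b^2]}=45$, the loss from Case 2 is at most
$$2\cdot\Pr[|a|=1]\cdot\E|b|\le2\cdot\frac2{45}\cdot45=4 .$$
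Therefore $\Psi>2$, and some $i$ has $x_i\hat y_i>1/d$. If $x_i=+1$ then $y\in P_i^-$, and if $x_i=-1$ then $y\in P_i^+$. In both cases voter $i$ disobeys.
\end{proof}

The next lemma resembles the split by direction in \cite{AZ}.

\begin{lemma}\label{lem-split}
Let $\xi$ and $\eta$ be far patterns. Then there are two distinct groups, each of which contains two voters that are both at the center in one of the patterns and both at their private facilities in the other.
\end{lemma}

\begin{proof}
Order the facilities so that the centers come first, and let all voters move simultaneously from $\xi$ to $\eta$. Split the movers into those that go up in this order and those that go down. The first class leaves centers, and the second class enters them. In a group with three movers, two belong to the same class.
\end{proof}

We use three types of helpers. Each helper listens to two agents $p$ and $q$, with weight $1$ each, and these agents are voters or helpers created earlier.
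\begin{itemize}
\item $\Sensor(X,D;p,q)$ has value $1$ for facility $X$ and value $7/4$ for a different facility $D$.
\item $\Gate_A(p,q)$ has value $1$ for facility $A$.
\item $\Gate_{A,B}(p,q)$ has value $1$ for each of two distinct facilities $A$ and $B$.
\end{itemize}

\begin{lemma}\label{lem-helpers}
The following hold in every $\alpha$-stable state.
\begin{enumerate}
\item If $p$ and $q$ are both at $X$, then $\Sensor(X,D;p,q)$ is at $X$. If they are at two different facilities outside $\{X,D\}$, then it is at $D$.
\item If $p$ or $q$ is at $A$, then $\Gate_A(p,q)$ is at $A$. If both are at the same facility $B$, then it is at $B$.
\item If one of $p,q$ is at $A$ or $B$ and the other is outside $\{A,B\}$, then $\Gate_{A,B}(p,q)$ is with the former.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first claim about the sensor, $X$ offers $3$ and every other facility offers at most $7/4$. In the second, $D$ offers $7/4$ and every other facility offers at most $1$. In each claim about a gate, the stated facility offers at least $2$ and every other facility offers at most $1$. All of these ratios are at least $12/7>\alpha$.
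\end{proof}

Gates extend to any nonempty list of agents $p_1,\dots,p_k$. Put $q_1=p_1$ and $q_t=\Gate_A(q_{t-1},p_t)$, and call $q_k$ the \emph{$A$-chain} of the list. By Lemma~\ref{lem-helpers}, in an $\alpha$-stable state the $A$-chain is at $A$ if some $p_t$ is at $A$, and it is at $B$ if all $p_t$ are at $B$.

We say that a side \emph{shows} a pattern if each of its voters is at the home which the pattern prescribes.

\begin{lemma}\label{lem-probe}
Let $A$ and $B$ be the homes of a voter, and let $\xi$ and $\eta$ be far patterns of the opposite side. We can add three helpers, the last of which we call $\pi_{\xi,\eta}$, with the following property. In every $\alpha$-stable state, $\pi_{\xi,\eta}$ is at $A$ if the opposite side shows $\xi$, and at $B$ if it shows $\eta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-split} gives a pair of voters $p,q$ with center $X$, and a pair $p',q'$ with center $X'\ne X$. None of the homes of these four voters is $A$ or $B$, since they belong to the opposite side. Up to exchanging the two pairs, or exchanging $(\xi,A)$ with $(\eta,B)$, there are two cases.

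\textbf{Case 1, both pairs are at their centers in $\xi$.} Add
$$t=\Sensor(X,B;p,q),\qquad t'=\Sensor(X',B;p',q'),\qquad \pi_{\xi,\eta}=\Sensor(B,A;t,t').$$
Under $\xi$, the helpers $t$ and $t'$ are at $X$ and $X'$. These are different facilities outside $\{A,B\}$, so $\pi_{\xi,\eta}$ is at $A$. Under $\eta$, all four voters are at their private facilities. Then $t$ and $t'$ are both at $B$, and so is $\pi_{\xi,\eta}$.

\textbf{Case 2, the pair $p,q$ is at its center in $\xi$, and the pair $p',q'$ is at its center in $\eta$.} Add
$$t=\Sensor(X,B;p,q),\qquad t'=\Sensor(X',A;p',q'),\qquad \pi_{\xi,\eta}=\Gate_{A,B}(t,t').$$
Under $\xi$, the helper $t$ is at $X$ and $t'$ is at $A$, so $\pi_{\xi,\eta}$ is at $A$. Under $\eta$, the helper $t$ is at $B$ and $t'$ is at $X'$, so $\pi_{\xi,\eta}$ is at $B$.
\end{proof}

\begin{lemma}\label{lem-advisor}
Consider a voter with center $A$, private facility $B$, and rule $(P^+,P^-)$. We can add finitely many helpers, one of them the voter's advisor, with the following property. In every $\alpha$-stable state, the advisor is at $A$ if the opposite side shows a pattern in $P^+$, and at $B$ if it shows a pattern in $P^-$.
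\end{lemma}

\begin{proof}
Add $\pi_{\xi,\eta}$ for all $\xi\in P^+$ and $\eta\in P^-$. For each $\xi\in P^+$, let $o_\xi$ be the $B$-chain of the agents $\pi_{\xi,\eta}$ with $\eta\in P^-$. The advisor is the $A$-chain of the agents $o_\xi$ with $\xi\in P^+$.

Suppose that the opposite side shows $\xi\in P^+$. Then $\pi_{\xi,\eta}$ is at $A$ for every $\eta\in P^-$. So $o_\xi$ is at $A$, and hence the advisor is at $A$.

Suppose that it shows $\eta\in P^-$. Then for every $\xi\in P^+$ the agent $\pi_{\xi,\eta}$ is at $B$. So every $o_\xi$ is at $B$, and hence the advisor is at $B$.
\end{proof}

The game $\Gamma(\beta)$ consists of the voters, together with the helpers that Lemma~\ref{lem-advisor} provides for the rules of Lemma~\ref{lem-rules}. We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $s$ is $\alpha$-stable. A voter gets at most $\beta$ away from its homes and at least $1>\alpha\beta$ at a home. So every voter is at a home, and the two sides show some patterns $x$ and $y$.

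By Lemma~\ref{lem-rules}, some voter disobeys its rule. By Lemma~\ref{lem-advisor}, this voter is at one of its homes while its advisor is at the other. Its utility is $1$, and joining the advisor would give it $1+\beta>\alpha$. This is a contradiction.

For the last statement, note that $\varphi-1=1/\varphi$. So $\beta=1/\varphi$ satisfies the hypothesis for every $\alpha$ with $1\le\alpha<\varphi$.
\end{proof}

Weighted friendships are not essential. For a given $\alpha<\varphi$, choose a rational $\beta$ and scale all numbers to integers. Replace each weight $w(i,j)=k$ by $k$ new agents that listen only to $j$, and let $i$ listen to each of them, all with weight $1$. The new agents are with $j$ in every $\alpha$-stable state. So the threshold is also $\varphi$ on unweighted directed graphs with integer values.

\section{Bounded Imbalance}

The friendships in $\Gamma(\beta)$ are entirely one-sided. In this section we show that this is not necessary, and that Theorems~\ref{thm-upper} and~\ref{thm-sym} together are tight for every $\gamma$.

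\begin{theorem}\label{thm-gamma}
Let $\gamma\in[1,\infty]$. Every game with imbalance at most $\gamma$ has a $\min\{\gamma,\varphi\}$-stable state. For every $\alpha$ with $1\le\alpha<\min\{\gamma,\varphi\}$, some game with imbalance at most $\gamma$ has no $\alpha$-stable state.
\end{theorem}

The proof spreads the asymmetry of each friendship along a path.

\begin{lemma}\label{lem-path}
Let $1\le\alpha<\alpha'$ and $\alpha<\gamma<\infty$. For every game $G$, there is a game $G'$ with imbalance at most $\gamma$, containing the agents of $G$, such that:
\begin{enumerate}
\item every $\alpha$-stable state of $G'$ restricts to an $\alpha'$-stable state of $G$;
\item every $1$-stable state of $G$ extends to a $1$-stable state of $G'$.
\end{enumerate}
For fixed $\alpha$, $\alpha'$ and rational $\gamma$, and for $G$ with rational data, $G'$ can be constructed in polynomial time.
\end{lemma}

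\begin{proof}
Fix a rational $\lambda$ with $1<\lambda<\gamma/\alpha$, and a positive integer $L$ to be chosen below. For each ordered pair with $w(i,j)=w>0$, delete this weight and add new agents $c_1,\dots,c_L$ whose values are all zero. Put $c_0=j$, $c_{L+1}=i$ and $z_t=w\lambda^{t-L-1}$. For $t=1,\dots,L+1$, set
$$w(c_t,c_{t-1})=z_t,\qquad w(c_{t-1},c_t)=z_t/\gamma .$$
The resulting game $G'$ has imbalance at most $\gamma$.

Call a state of $G'$ \emph{aligned} if, on every path, $c_1,\dots,c_L$ are at the facility of $c_0$. A new agent $c_t$ gets at least $z_t$ at the facility of $c_{t-1}$, and at most $z_{t+1}/\gamma<z_t/\alpha$ anywhere else. So every $\alpha$-stable state is aligned, and in an aligned state every new agent plays a best response.

In an aligned state, each facility offers an original agent $j$ the same utility as in $G$, except that its current facility offers an extra amount
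$$\delta_j=\frac{\lambda^{-L}}{\gamma}\sum_i w(i,j).$$
This proves the second claim.

For the first claim, let $\mu$ be the smallest positive value or weight in $G$ (if there is none, the lemma is trivial). Choose $L$ so that $\delta_j\le\mu(1/\alpha-1/\alpha')$ for all $j$. Consider an $\alpha$-stable state of $G'$ and an original agent $j$. Let $u$ be the utility of $j$ in the restricted state of $G$, and let $V$ be its best-response utility there. If $V=0$ there is nothing to prove. Otherwise $V\ge\mu$. Stability in $G'$ gives $V\le\alpha(u+\delta_j)$, and hence $u\ge V/\alpha-\delta_j\ge V/\alpha'$.

Finally, $L$ can be taken logarithmic in the ratio of the total weight of $G$ to $\mu$, which gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gamma}]
The first statement follows from Theorems~\ref{thm-upper} and~\ref{thm-sym}. For the second, we may assume that $\gamma$ is finite. Choose $\alpha'$ with $\alpha<\alpha'<\varphi$, and apply Lemma~\ref{lem-path} to $\Gamma(1/\varphi)$, which has no $\alpha'$-stable state.
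\end{proof}

\section{Utilities with Complementarities}

We now allow friends and facilities to be worth more together than apart. Agent $i$ gets utility $U_i(f,S)\ge0$ at facility $f$ when $S$ is the set of other agents there, and $U_i$ is nondecreasing in $S$. Stability is defined as before.

\begin{definition}
A game has \textbf{complementarities of degree $r\ge1$} if, for all agents $i$, facilities $f,f'$, and sets $S,T$ of other agents,
\begin{equation}\label{eq-r}
U_i(f,S\cup T)\le r\big(U_i(f,S)+U_i(f',T)\big).
\end{equation}
\end{definition}

The games of the previous sections satisfy \eqref{eq-r} with $r=1$. Let $\varphi_r=(r+\sqrt{r^2+4r})/2$. Then $\varphi_r^2=r\varphi_r+r$ and $\varphi_r<2r$.

\begin{theorem}\label{thm-r}
Every game with complementarities of degree $r$ has a $\varphi_r$-stable state. Some such game has no $\alpha$-stable state for any $\alpha<\varphi_r$.
\end{theorem}

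\begin{proof}
For the upper bound, run the algorithm of Theorem~\ref{thm-upper} with $\varphi_r$ in place of $\varphi$. Suppose that $i$ moves and gets utility $V$. At that time, let $T$ be the set of other agents at $f_0$, and let $S$ be the set of other agents at some facility $f$. The final utility of $i$ is at least $V$, while $f$ finally offers at most
$$U_i(f,S\cup T)\le r\big(U_i(f,S)+U_i(f_0,T)\big)\le r(V+V/\varphi_r)=\varphi_rV .$$

For the lower bound, keep the agents and facilities of Section~\ref{sec-lower}, and change only the utilities.

\textbf{Voters.} A voter gets $1$ at a home without its advisor, and $\varphi_r$ at a home with its advisor. Away from its homes, it gets $1/\varphi_r$ with its advisor and $0$ without. The only nontrivial instance of \eqref{eq-r} is $\varphi_r\le r(1+1/\varphi_r)$, which holds with equality.

\textbf{Helpers.} Let $g(0)=0$, $g(1)=1$, $g(2)=2r$ and $g(3)=r(2r+1)$. The function $g$ is increasing, and $g(j+k)\le r(g(j)+g(k))$ whenever $j+k\le3$. Call a facility \emph{marked} for a helper if the helper had value $1$ for it. A helper that listens to $p$ and $q$ now gets
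$$U(f,S)=g\big(\mathbf 1[f\text{ is marked}]+|S\cap\{p,q\}|\big),$$
and a sensor gets an additional $\varphi_r$ at its facility $D$. To check \eqref{eq-r}, we may assume by monotonicity that $S$ and $T$ are disjoint. It then follows from the inequality for $g$ and the bound $U(f',T)\ge g(|T\cap\{p,q\}|)$.

Let $\alpha<\varphi_r$. We verify Lemma~\ref{lem-helpers} again. In each claim about a gate, the stated facility offers at least $2r>\alpha$, and every other facility offers at most $1$. In the first claim about the sensor, $X$ offers $r(2r+1)>\varphi_r^2>\alpha\varphi_r$, and every other facility offers at most $\varphi_r$. In the second, $D$ offers $\varphi_r>\alpha$, and every other facility offers at most $1$.

Lemmas~\ref{lem-probe} and~\ref{lem-advisor} use the utilities only through Lemma~\ref{lem-helpers}, so they still hold. In an $\alpha$-stable state every voter is at a home, because $1>\alpha/\varphi_r$. By Lemma~\ref{lem-rules} some voter disobeys its rule, and by joining its advisor it would raise its utility from $1$ to $\varphi_r>\alpha$. So no $\alpha$-stable state exists.
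\end{proof}

\section{Computation of Stable Solutions}

We return to additive utilities. By Theorem~\ref{thm-upper}, a $\varphi$-stable state can always be found efficiently. We show that no smaller factor can be achieved in polynomial time unless P=NP, even in games that have an exact equilibrium.

\begin{theorem}\label{thm-np}
Fix $\gamma\in(1,\infty]$ and a rational $\alpha$ with $1\le\alpha<\min\{\gamma,\varphi\}$. Among games with imbalance at most $\gamma$, it is NP-hard to distinguish those with a $1$-stable state from those with no $\alpha$-stable state. In particular, deciding whether an $\alpha$-stable state exists is NP-complete.
\end{theorem}

\begin{proof}
Membership in NP is clear. For hardness, choose $\alpha'$ with $\alpha<\alpha'<\varphi$ and a rational $\beta$ with $\alpha'-1<\beta<1/\alpha'$. We reduce from 3-SAT, where we may assume that the variables in each clause are distinct.

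Start with $\Gamma(\beta)$, whose size does not depend on the formula. Add one facility for each literal, two further facilities $Y$ and $N$, and the following agents.
\begin{itemize}
\item A \emph{variable agent} for each variable. It has value $1$ for each of the two literals of its variable, and listens to nobody.
\item A \emph{clause agent} for each clause. It has value $7/4$ for $N$ and value $1$ for each literal of the clause. It listens with weight $1$ to the agent of each variable in the clause.
\item A \emph{reporter} for each clause. It has value $1$ for each of $Y$ and $N$, and listens with weight $1$ to the clause agent.
\item The $N$-chain of the reporters, which we call the \emph{alarm}.
\item A \emph{relay} for each voter. It has value $1$ for $Y$. It listens with weight $1$ to the alarm and with weight $2$ to the voter's advisor.
\end{itemize}
Each voter now listens, with weight $\beta$, to its relay instead of its advisor. Call this game $G$.

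\textbf{Case 1, the formula is satisfiable.} Place the variable agents at the true literals of a satisfying assignment. Place each clause agent at a true literal of its clause, where it gets $2$, the most that any facility offers it. Place the reporters, the gates of the $N$-chain, and the relays at $Y$. The reporters and these gates then play best responses. So does every relay, since $Y$ offers it at least $2$ and no other facility offers it more than $2$. Place each voter at either of its homes, which is a best response because $\beta<1$. Finally, let the helpers of $\Gamma(\beta)$ choose best responses in the order in which they were created. Each of them listens only to agents that are already placed, so the resulting state is $1$-stable.

\textbf{Case 2, the formula is unsatisfiable.} Suppose that $G$ has an $\alpha'$-stable state. Each variable agent is at one of its two literals, and this defines an assignment. Some clause is false under it. The agent of this clause is offered $7/4$ at $N$ and at most $1$ elsewhere, so it is at $N$. Its reporter is then offered $2$ at $N$ and at most $1$ elsewhere, so the reporter is at $N$. Hence the alarm is at $N$.

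Now whenever an advisor is at a home of its voter, that facility offers the relay $2$, and every other facility offers it at most $1$. So the relay is with the advisor. The proof of Theorem~\ref{thm-main} therefore applies with relays in place of advisors, and gives a contradiction.

Thus $G$ has a $1$-stable state in Case 1 and no $\alpha'$-stable state in Case 2. Applying Lemma~\ref{lem-path}, with a rational imbalance bound in $(\alpha,\gamma]$, completes the reduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E.~Anshelevich and S.~Sekar. Approximate equilibrium and incentivizing social coordination. In \emph{AAAI}, 2014.

\bibitem{AZ} E.~Anshelevich and W.~Zhu. Forming better stable solutions in group formation games inspired by Internet Exchange Points (IXPs). arXiv:2008.12235, 2020.

\bibitem{AKRSS} K.~R. Apt, B.~de Keijzer, M.~Rahn, G.~Sch\"afer, and S.~Simon. Coordination games on graphs. \emph{International Journal of Game Theory}, 2017.

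\bibitem{ASW} K.~R. Apt, S.~Simon, and D.~Wojtczak. Coordination games on weighted directed graphs. \emph{Mathematics of Operations Research}, 2022.

\bibitem{ACFK} J.~Augustine, I.~Caragiannis, A.~Fanelli, and C.~Kalaitzis. Enforcing efficient equilibria in network design games via subsidies. arXiv:1104.4423, 2011.

\bibitem{AzSh} Y.~Azrieli and E.~Shmaya. Lipschitz games. \emph{Mathematics of Operations Research}, 2013.

\bibitem{BCK} A.~Bhalgat, T.~Chakraborty, and S.~Khanna. Approximating pure Nash equilibrium in cut, party affiliation, and satisfiability games. In \emph{EC}, 2010.

\bibitem{CJ} I.~Caragiannis and Z.~Jiang. Computing better approximate pure Nash equilibria in cut games via semidefinite programming. arXiv:2211.04117, 2022.

\bibitem{CKO} F.~Chierichetti, J.~Kleinberg, and S.~Oren. On discrete preferences and coordination. In \emph{EC}, 2013.

\bibitem{CGGPW} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as, and C.~Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. In \emph{ICALP}, 2020.

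\bibitem{IK} T.~Ishizuka and N.~Kamiyama. On finding pure Nash equilibria of discrete preference games and network coordination games. arXiv:2207.01523, 2022.

\bibitem{RS} M.~Rahn and G.~Sch\"afer. Efficient equilibria in polymatrix coordination games. In \emph{MFCS}, 2015.

\end{thebibliography}

\end{document}
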